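\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bb}{\mathbf b}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\rest}{{\restriction}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{Note on subforcings of Souslin c.c.c.\ forcing notions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the complete subalgebra generated by one real in a
Borel c.c.c.\ forcing need not be equivalent to any Souslin forcing. This
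answers a question of Shelah. We also prove that a c.c.c.\ Borel partial
order need not be equivalent to any Souslin forcing.
\end{abstract}

\maketitle

\section{Hiding ill founded orders}

Shelah asked in \cite[Problem 13.11(1)]{Sh630} whether the part of a Souslin
c.c.c.\ forcing which is generated by a single real is again a Souslin
c.c.c.\ forcing. The answer is no. We exclude not only the obvious
presentation, by Borel sets modulo an ideal, but every Souslin presentation,
with any real parameters and any isomorphism of the completions. We know of
no earlier answer, even a consistent one. On Souslin forcing see
\cite{JdSh88}; other counterexamples on analytic and Souslin orders are in
\cite{JRSh94}.

The main idea comes from \cite{Sh711}. There a dominating real steers a
descent through a countable ordinal. The descent has to end, but for a
nonstandard ordinal of an $\omega$-model it goes on forever, and so a
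sufficiently absolute forcing adds no dominating real. We use both
ingredients. In this section the endless descent lets a Borel forcing hide
from a real the part of the generic set attached to ill founded orders. In
\S2 an $\omega$-model shows that no Souslin forcing can do without such a
part. To recognize this part we use graphs which combine an example of
Todorcevic \cite{To91} with the graphs of Erd\H os \cite{Er59}.

\begin{definition}\label{basic}
1) As in \cite{Sh711}, $p\le q$ means that $q$ is the stronger condition, and
we say that $q$ is above $p$. Let $\cB(\bQ)$ be the Boolean completion of
$\bQ$. We identify a condition with its image in $\cB(\bQ)$, and write
$p\Vdash\bb$ if this image is contained in $\bb$.

2) A forcing notion is \emph{Souslin} (\emph{Borel}) if its set of conditions,
its order and its incompatibility relation $\perp$ are analytic (Borel) in
some Polish space, without loss of generality $\Baire$.

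3) If $\dot r$ is a $\bQ$-name of an $\omega$-sequence from a countable set,
$\cB_\bQ(\dot r)$ is the complete subalgebra of $\cB(\bQ)$ generated by the
truth values $\tv{s\triangleleft\dot r}$, for finite sequences $s$.

4) A \emph{$\perp$-map} is a function between forcing notions which takes
incompatible conditions to incompatible conditions. Note that any Boolean
embedding of $\cB(\bR)$ into $\cB(\bQ)$ yields a $\perp$-map from $\bR$ to
$\bQ$.
\end{definition}

\begin{theorem}\label{main}
There are a Borel c.c.c.\ forcing $\bQ$ and a $\bQ$-name $\dot r$ of a real
such that $\cB=\cB_\bQ(\dot r)$ satisfies, for every nonzero $\bb\in\cB$:
\begin{enumerate}
\item[(a)] $\cB\rest\bb$ is not isomorphic to the completion of any Souslin
forcing;
\item[(b)] moreover, if $\bR$ is a Souslin c.c.c.\ forcing and $\cB\rest\bb$
embeds completely into $\cB(\bR)$, then there is a Borel c.c.c.\ forcing
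$\bQ'$ such that $\cB$ embeds completely into $\cB(\bQ')$, but there is no
$\perp$-map from $\bR$ to $\bQ'$.
\end{enumerate}
\end{theorem}

We now define $\bQ$ and compute $\cB$. The proof is completed in \S2.

\begin{definition}\label{graphs}
1) $\LO$ is the closed set of $a\in{}^\omega2$ which code a linear order $<_a$
of $\omega$, and $\WO$ is the set of those for which $<_a$ is a well order.
For $\nu\in{}^{\omega>}2$ let $\#\nu$ be the number with binary expansion
$1\nu$. So $\#$ is one to one, and shorter sequences get smaller numbers.

2) By induction on $m\ge1$ we choose a graph $L_m$ on $\{0,\dots,N_m-1\}$
such that, letting $D_m=\sum_{1\le j<m}N_j$ and $C_m=\log_2(mN_m)+1$:
\begin{enumerate}
\item[(a)] $L_m$ has no cycle of length $\le mD_m$;
\item[(b)] every set of at least $N_m(2^{D_m+1}C_m)^{-m}$ vertices contains an
edge.
\end{enumerate}
This is possible by the theorem of Erd\H os \cite{Er59}: for every $g$ there
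is $\theta>0$ such that, for arbitrarily large $N$, some graph on $N$ vertices
has no cycle of length $\le g$ and has an edge in every set of at least
$N^{1-\theta}$ vertices.

3) Let $\pi_i(n)=2^i(2n+1)$ and $I_i=\mathrm{Rang}(\pi_i)$. The sets $I_i$ are
pairwise disjoint and $\min I_i=2^i>i$. For $x\in\Baire$ let
\[
\lambda_i(x)=x(\pi_i(0)),\qquad
S_i(x)=(x\rest i)^\frown\langle x(\pi_i(n+1)):n<\omega\rangle .
\]
For a word $t=\langle i_1,\dots,i_n\rangle\in{}^{\omega>}\omega$ let
$S_t=S_{i_n}\circ\dots\circ S_{i_1}$, the identity if $t$ is empty. Let $X$ be
the set of $x\in\Baire$ such that the points $S_t(x)$, for
$t\in{}^{\omega>}\omega$, are pairwise distinct.

4) The set of \emph{vertices} is $W=\LO\times X$, with the product topology.
We write $(a,x)\to_i(a,y)$ if for some adjacent vertices $j'<j$ of
$L_{\#(a\rest i)}$ we have
\[
\lambda_i(x)=j,\qquad y=S_i^{\,j-j'}(x),\qquad \lambda_i(y)=j'.
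\]
We call this an \emph{$i$-arrow}, and $(a,y)$ an \emph{$i$-successor} of
$(a,x)$. We omit $i$ to mean ``for some $i$''. Note that arrows never change
the first coordinate. A subset of $W$ is \emph{independent} if there is no
arrow between two of its members.
\end{definition}

\begin{claim}\label{easy}
1) $S_i$ is continuous and open, and $S_i(x)\rest i=x\rest i$.

2) $X$ is a dense $G_\delta$ set, closed under every $S_i$.

3) The relation $\to$ is Borel and irreflexive, and $(a,x)$ has at most
$N_{\#(a\rest i)}$ $i$-successors.

4) If $u\subseteq W$ is finite and a sequence of distinct successors of
members of $u$ converges to $v$, then $v\in u$.
\end{claim}

\begin{proof}
We have $S_i(x)=x\circ\rho_i$, where $\rho_i(n)=n$ for $n<i$ and
$\rho_i(n)=\pi_i(n-i+1)$ for $n\ge i$. The function $\rho_i$ is one to one,
which gives (1), and $n<\rho_i(n)\in I_i$ for $n\ge i$.

Now $S_t(x)=x\circ\rho_t$, where $\rho_t=\rho_{i_1}\circ\dots\circ\rho_{i_n}$.
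If $t\ne t'$ then $\rho_t(n)\ne\rho_{t'}(n)$ for all large $n$.

[Why? Cancel the common initial segment of $t,t'$. If one word is now empty,
one value is $n$ and the other is larger. Otherwise the two values lie in
different sets $I_i$.]

Both values are at least $n$, so $\{x:S_t(x)\ne S_{t'}(x)\}$ is dense open,
and (2) follows. Part (3) is immediate. In (4) we may assume that the
sequence consists of successors of one vertex $(a,x)$. By (3), for each $i$
only finitely many terms are $i$-successors. So by (1) the sequence converges
to $(a,x)$.
\end{proof}

The stops defined next are a variant of the descent of \cite{Sh711}, in the
K\"onig's lemma form known from \cite{So78}. The demand on $e$ is a form of
almost disjoint coding \cite{JeSo70}.

\begin{definition}\label{forcing}
1) For $a\in\LO$ and $d\in{}^{\omega\ge}\omega$ let $z_0=0$. Let $z_{j+1}$ be
the least $z\in(z_j,\ell g(d)]\cap\omega$, if there is one, such that there is
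no $<_a$-decreasing sequence $\langle h_\ell:z_j\le\ell<z\rangle$ with
$h_\ell\le d(\ell)$ for every $\ell$. We call $z_1,z_2,\dots$ the
\emph{$a$-stops} of $d$. Whether $z$ is an $a$-stop depends only on $a$ and
$d\rest z$.

2) Fix a Borel one to one map $v\mapsto\hat v$ from $W$ into ${}^\omega2$. A
\emph{stem} is a pair $(d,e)$ of finite sequences of the same length, $d$ from
$\omega$ and $e$ from ${}^{\omega>}2$. We regard it as one sequence of pairs.

3) A member of $\bQ$ is $p=(d,e,f,u)=(d^p,e^p,f^p,u^p)$, where $(d,e)$ is a
stem, of length $n^p$ say, $f\in\Baire$, and $u\subseteq W$ is finite and
independent. We say that $a$ \emph{occurs} in $p$ if it is the first
coordinate of a member of $u$.

4) A pair $(d',e')$ of such sequences, of the same finite or infinite length,
\emph{obeys} $p$ if it extends $(d,e)$ and for $n^p\le\ell<\ell g(d')$:
\begin{enumerate}
\item[(a)] $d'(\ell)\ge f(\ell)$;
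\item[(b)] if $v=(a,x)\in u$ and $\ell$ is an $a$-stop of $d'$, then
$e'(\ell)$ is not an initial segment of $\hat v$.
\end{enumerate}

5) $p\le q$ iff $(d^q,e^q)$ obeys $p$, $f^p\le f^q$ pointwise and
$u^p\subseteq u^q$. Let $\dot r$ be the name of the union of the stems of the
conditions in the generic set.

6) $\bP=\{p\in\bQ:u^p\subseteq\WO\times X\}$. For $a\in\LO$ let $\bQ_a$ be the
set of $p\in\bQ$ in which $a$ does not occur. Both have the order of $\bQ$.
\end{definition}

As $u^p$ is finite, a stem obeying $p$ can always be prolonged to obey $p$,
with any prescribed further values $d'(\ell)\ge f^p(\ell)$. So $\dot r$ is
forced to be infinite.

\begin{claim}\label{ccc}
1) If $n^p\le n^q$, then $p,q$ are compatible iff $(d^q,e^q)$ obeys $p$ and
$u^p\cup u^q$ is independent. This holds in each of $\bQ$, $\bP$, $\bQ_a$.

2) $\bQ$ and $\bQ_a$ are Borel c.c.c.\ forcing notions.
\end{claim}

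\begin{proof}
1) The two demands are necessary. If they hold, then
$(d^q,e^q,\max(f^p,f^q),u^p\cup u^q)$ is a common upper bound.

2) By (1) the forcing notions are Borel, and it is enough to prove the c.c.c.\
for $\bQ$. Toward contradiction let $\langle p_\alpha:\alpha<\omega_1\rangle$
be an antichain. Without loss of generality the stems are equal and the sets
$u^{p_\alpha}$ form a $\Delta$-system of sets of equal size. Remove the root,
getting pairwise disjoint sets $u_\alpha$ of some size $k$. By (1), for
$\alpha\ne\beta$ there is an arrow between $u_\alpha$ and $u_\beta$; in
particular $k\ge1$. The members of $u_\alpha$ have only countably many
successors, so after thinning out we have
\begin{enumerate}
\item[$(*)$] if $\alpha<\beta$ then there is an arrow from $u_\beta$ to
$u_\alpha$.
\end{enumerate}
Regard the $u_\alpha$ as points of the second countable space $W^k$. There are
$\alpha^*$ and distinct $\alpha_j$ ($j<\omega$) such that $u_{\alpha_j}$
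converges to $u_{\alpha^*}$. Let $\beta$ be above all these ordinals. By
$(*)$, some sequence of distinct successors of members of $u_\beta$ converges
to a member of $u_{\alpha^*}$. By \ref{easy}(4) this member is in $u_\beta$, a
contradiction.
\end{proof}

\begin{claim}\label{sub}
1) $\bP$ is a complete suborder of $\bQ$, and of $\bQ_a$ for
$a\in\LO\setminus\WO$.

2) For $p\in\bP$ we have $p=\tv{\dot r\text{ obeys }p}$.

3) $\cB_\bQ(\dot r)=\cB(\bP)$.
\end{claim}

\begin{proof}
First note:
\begin{enumerate}
\item[$(*)_1$] if $a\in\WO$, then every $d\in\Baire$ has infinitely many
$a$-stops.
\end{enumerate}
[Why? If $z_{j+1}$ is undefined, K\"onig's lemma gives an infinite
$<_a$-decreasing sequence.]
\begin{enumerate}
\item[$(*)_2$] if $\langle h_\ell:\ell<\omega\rangle$ is $<_a$-decreasing and
$d(\ell)\ge h_\ell$ for $\ell\ge n$, then $d$ has at most one $a$-stop $\ge n$.
\end{enumerate}
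[Why? If $z_j\ge n$, the sequences $\langle h_\ell:z_j\le\ell<z\rangle$ show
that $z_{j+1}$ is undefined.]

Call $p\in\bQ$ \emph{quiet} if, whenever $a\notin\WO$ occurs in $p$ and
$(d',e')$ obeys $p$, the sequence $d'$ has no $a$-stop in $[n^p,\ell g(d'))$.
\begin{enumerate}
\item[$(*)_3$] the quiet conditions are dense.
\end{enumerate}
[Why? Given $p$, increase $f^p$ so that, for each $a\notin\WO$ occurring in
$p$, it bounds some infinite $<_a$-decreasing sequence pointwise. Among the
stems $(d',e')$ which obey $p$, choose one for which as many of these $a$ as
possible have a stop in $[n^p,\ell g(d'))$. Then $(d',e',f^p,u^p)$ is quiet.
Indeed, by $(*)_2$ a later stop would belong to an $a$ which was not counted,
contradicting the maximality.]

1) For quiet $p$ let $p^-=(d^p,e^p,f^p,u^p\cap(\WO\times X))\in\bP$. Suppose
$p^-\le q\in\bP$. Then $(d^q,e^q)$ obeys $p$, since the demands made by the
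discarded vertices are vacuous. Also $u^p\cup u^q$ is independent, since
arrows do not change the first coordinate. So $q$ is compatible with $p$. By
$(*)_3$ and \ref{ccc}(1), $\bP$ is a complete suborder of $\bQ$. If
$a\notin\WO$ then $\bP\subseteq\bQ_a\subseteq\bQ$, with the same compatibility
relation, so $\bP$ is a complete suborder of $\bQ_a$ too.

2) If $p$ is in the generic set then so is $(d^p,e^p,0,\emptyset)\in\bP$, so
$\dot r$ is the same as the corresponding $\bP$-name. Clearly $p\in\bP$ forces
that $\dot r$ obeys $p$. Conversely, let $q\in\bP$ force this; we show that
$q$ is compatible with $p$. Without loss of generality $n^q\ge n^p$, so the
stem of $q$ obeys $p$. It suffices to prove $u^p\subseteq u^q$.

Suppose $v=(a,x)\in u^p\setminus u^q$. By $(*)_1$ we can prolong the stem of
$q$, obeying $q$, to a length $\ell$ which is an $a$-stop. Prolong it once
more, letting $e(\ell)$ be an initial segment of $\hat v$ which is not an
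initial segment of $\hat v'$ for any $v'\in u^q$. This gives a condition above
$q$ whose stem does not obey $p$, a contradiction.

3) We saw that $\cB_\bQ(\dot r)\subseteq\cB(\bP)$. Let $T_p$ be the set of
stems which obey $p$ or are initial segments of the stem of $p$. By (2),
\begin{enumerate}
\item[$(*)_4$] $p=\bigwedge\{\neg\tv{s\triangleleft\dot r}:
s\text{ a stem},\ s\notin T_p\}$ for every $p\in\bP$.
\end{enumerate}
So $\bP\subseteq\cB_\bQ(\dot r)$.
\end{proof}

\section{There is no Souslin presentation}

In \cite{To91} a Borel c.c.c.\ order is built from convergent sequences, and a
diagonalization shows that it is not a countable union of linked sets. We need
a diagonalization which survives the removal of a meagre set and which
produces large copies of the graphs $L_m$. No definability is assumed of the
pieces, and this is why Theorem \ref{main} needs nothing beyond ZFC.

\begin{claim}\label{partition}
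Assume that
\begin{enumerate}
\item[(a)] $Y=\bigcup_{k<\omega}Y_k$ is a comeagre subset of $\Baire$;
\item[(b)] $i_k<\omega$ for $k<\omega$, and $1\le N(i)<\omega$ for $i<\omega$.
\end{enumerate}
Then for some $k$ and some $i\ge i_k$ there are $x_j\in Y_k$ $(j<N(i))$ such
that $\lambda_i(x_j)=j$ for $j<N(i)$ and $S_i(x_{j+1})=x_j$ for $j+1<N(i)$.
\end{claim}

\begin{proof}
Let
\begin{align*}
Y_{k,i,0}&=\{x\in Y_k:\lambda_i(x)=0\},\\
Y_{k,i,j+1}&=\{x\in Y_k:\lambda_i(x)=j+1\text{ and }S_i(x)\in Y_{k,i,j}\}.
\end{align*}
Toward contradiction assume $Y_{k,i,N(i)-1}=\emptyset$ whenever $i\ge i_k$.
For $i\ge i_k$ and $\eta\in{}^i\omega$ let $j(k,\eta)$ be the least $j$ such
that $Y_{k,i,j}\cap[\eta]$ is meagre. Let $E$ be the union of
$\Baire\setminus Y$ and the countably many sets $Y_{k,i,j(k,\eta)}\cap[\eta]$.
So $E$ is covered by closed nowhere dense sets $F_n$ ($n<\omega$). We shall
find $x\in\Baire\setminus\bigcup_nF_n$ such that
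\begin{enumerate}
\item[$\boxtimes$] for every $k$ there is $i\ge i_k$ such that, letting
$j=j(k,x\rest i)$, we have $\lambda_i(x)=j$ and, if $j>0$, also
$S_i(x)\in Y_{k,i,j-1}$.
\end{enumerate}
This suffices. Indeed $x\in Y_k$ for some $k$, and then by $\boxtimes$ we have
$x\in Y_{k,i,j}\cap[x\rest i]\subseteq E$, a contradiction.

Call a partial function $\sigma$ from $\omega$ to $\omega$ \emph{good} if its
domain is the union of a finite set and finitely many of the $I_i$, and for
every $n$ the closed set
\[
\{y\in{}^{\omega\setminus\mathrm{Dom}(\sigma)}\omega:\sigma\cup y\in F_n\}
\]
is nowhere dense. The empty function is good, and a good function remains good
when finitely many values are added. We build $x$ as the union of an
increasing sequence of good functions, doing the following at stage $k$.

First add finitely many values so that no total extension belongs to $F_k$.

Next choose $i\ge\max(i_k,k)$ such that $I_i$ is disjoint from the present
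domain. Add values so that the domain includes $\{0,\dots,i-1\}$, and let
$\eta$ be the restriction to this set. Put the value $j=j(k,\eta)$ at the
place $\pi_i(0)$.

Lastly, by the Kuratowski--Ulam theorem, for comeagre many $y\in\Baire$ we get
a good function by putting $y(n)$ at the place $\pi_i(n+1)$ for every $n$. We
use such a $y$. If $j>0$ then $Y_{k,i,j-1}\cap[\eta]$ is not meagre, so we can
also demand $\eta^\frown y\in Y_{k,i,j-1}$.

The union $x$ is total and avoids every $F_k$. At stage $k$ we ensured
$\lambda_i(x)=j$ and $S_i(x)=\eta^\frown y$, so $\boxtimes$ holds.
\end{proof}

The next claim says that $L_{\#\nu}$ cannot be imitated by conditions which
use only orders not extending $\nu$. Playing girth against chromatic number to
make graphs incomparable is a classical device. The logarithmic bound in
$(*)_2$ below is the known one for uniquely generated posets, see
\cite{PaTo19}.

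\begin{claim}\label{finite}
Assume that
\begin{enumerate}
\item[(a)] $\nu\in{}^{\omega>}2$, $m=\#\nu$, $k\le m$ and $n\le\ell g(\nu)$;
\item[(b)] for $j<N_m$ the set $u_j=\{v_{j,\ell}:\ell<k\}\subseteq W$ is
independent, where $v_{j,\ell}=(b_{j,\ell},y_{j,\ell})$;
\item[(c)] the pair $(b_{j,\ell}\rest n,\,y_{j,\ell}\rest n)$ depends only on
$\ell$, and is different for different $\ell$;
\item[(d)] $\nu$ is not an initial segment of any $b_{j,\ell}$.
\end{enumerate}
Then $u_j\cup u_{j'}$ is independent for some edge $\{j,j'\}$ of $L_m$.
\end{claim}

\begin{proof}
Let $F=\bigcup_ju_j$, so $|F|\le mN_m$. We consider only arrows inside $F$.
Call an $i$-arrow from $(b,y)$ \emph{short} if $\#(b\rest i)<m$ and
\emph{long} if $\#(b\rest i)>m$. By (d), every arrow is short or long. By
\ref{easy}(3), at most $D_m$ short arrows leave any vertex. For a long
$i$-arrow we have $i\ge\ell g(\nu)\ge n$. So by (c) and \ref{easy}(1), a long
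arrow from $v_{j,\ell}$ to $v_{j',\ell'}$ has $\ell=\ell'$.
\begin{enumerate}
\item[$(*)_1$] The long arrows form no directed cycle, and between two
vertices there is at most one directed path of long arrows.
\end{enumerate}
[Why? An $i$-arrow applies a positive power of $S_i$. So a directed path from
$(b,y)$ to $(b,y')$ spells a word $t$ with $S_t(y)=y'$. As $y\in X$, there is
no cycle, and two paths with the same ends spell the same word. Cut this word
into maximal constant runs. Every arrow lies inside a run, so both paths visit
the vertices reached at the ends of the runs. If the paths differ, then they
differ inside some run, with letter $i$ say.

Along an $i$-arrow, $\lambda_i$ decreases by exactly the number of
applications of $S_i$. Hence $\lambda_i$ maps the two pieces to two different
paths with the same ends in $L_{m'}$, where $m'=\#(b\rest i)>m$. So $L_{m'}$
has a cycle of length at most $|F|\le mN_m\le m'D_{m'}$, contradicting
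\ref{graphs}(2)(a).]

By recursion along the long arrows, let $\col(v)$ be the least natural number
different from $\col(v')$ for every long arrow $v\to v'$.
\begin{enumerate}
\item[$(*)_2$] $\col$ takes at most $C_m$ values.
\end{enumerate}
[Why? By induction on $c$, if $\col(v)=c$ then at least $2^c$ vertices,
counting $v$, can be reached from $v$ by long arrows. Indeed $v$ has long
arrows to vertices of colours $0,\dots,c-1$. By $(*)_1$ the sets reachable
from these are pairwise disjoint and omit $v$. Hence $2^c\le|F|\le mN_m$.]

So there is a set $J$ of at least $N_mC_m^{-k}$ indices $j$ on which the
sequence $\langle\col(v_{j,\ell}):\ell<k\rangle$ is constant. A long arrow
preserves $\ell$ and changes the colour, so there is none inside
$\bigcup_{j\in J}u_j$.

Choose $H\subseteq F$ uniformly at random. Keep $j\in J$ if $u_j\subseteq H$
and no short arrow leads from $u_j$ into $H$. The short arrows from $u_j$ lead
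to at most $kD_m$ vertices, all outside $u_j$ by (b). So $j$ is kept with
probability at least $2^{-k(D_m+1)}$. Hence for some $H$ at least
$N_m(2^{D_m+1}C_m)^{-k}$ indices are kept. As $k\le m$, by \ref{graphs}(2)(b)
two kept indices $j,j'$ are adjacent in $L_m$. There is neither a short nor a
long arrow inside $u_j\cup u_{j'}$.
\end{proof}

\begin{claim}\label{overspill}
Assume that $\bR$ is a Souslin c.c.c.\ forcing, $\bb\in\cB(\bP)$ is nonzero
and $\iota:\cB(\bP)\rest\bb\to\cB(\bR)$ is a complete embedding. Then there
are $a\in\LO\setminus\WO$, a comeagre $Y\subseteq X$ and $g:Y\to\bR$ such that
\[
x,x'\in Y\text{ and }(a,x)\to(a,x')\quad\Longrightarrow\quad g(x)\perp g(x').
\]
\end{claim}

\begin{proof}
Choose $p^*\in\bP$ with $p^*\Vdash\bb$. For every stem $s$ choose a countable,
possibly empty, set $A_s\subseteq\bR$ with supremum
$\iota(\bb\wedge\tv{s\triangleleft\dot r})$. As $\iota$ is complete, by
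$(*)_4$ in the proof of \ref{sub} we have
\begin{enumerate}
\item[$\otimes_1$] if $p^*\le p\in\bP$ and $y\in\bR$, then $y\Vdash\iota(p)$
iff $y\perp y'$ for every stem $s\notin T_p$ and every $y'\in A_s$.
\end{enumerate}
The right hand side is $\boldsymbol\Sigma^1_1$ in $(y,p)$, because $\perp$ is.

A monotone $\gamma:{}^{\omega>}\omega\to{}^{\omega>}\omega$ codes the partial
function $g_\gamma(x)=\bigcup_n\gamma(x\rest n)$, defined when this union is
infinite. Every continuous function from a $G_\delta$ subset of $\Baire$ to
$\Baire$ has such a code \cite[2.6]{Ke95}. For $a\in\LO$ let $\Phi(a)$ say
that for some $\gamma$, comeagre many $x$ satisfy:
\begin{enumerate}
\item[$\circledast$] $x\in X$, $g_\gamma(x)$ is defined and belongs to $\bR$,
and whenever $(a,x)\to(a,x')$, the value $g_\gamma(x')$ is defined and
$g_\gamma(x)\perp g_\gamma(x')$.
\end{enumerate}
It is enough to find $a\in\LO\setminus\WO$ satisfying $\Phi$.
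\begin{enumerate}
\item[$\otimes_2$] $\Phi$ is $\boldsymbol\Sigma^1_1$.
\end{enumerate}
[Why? The quantifier on $x'$ ranges over the points $S_i^{\,n}(x)$, so
$\circledast$ is $\boldsymbol\Sigma^1_1$ in $(a,\gamma,x)$. By Novikov's
theorem \cite[29.22]{Ke95}, the quantifier ``for comeagre many $x$'' preserves
being $\boldsymbol\Sigma^1_1$.]
\begin{enumerate}
\item[$\otimes_3$] $\Phi(a)$ holds for every $a\in\WO$ which does not occur in
$p^*$.
\end{enumerate}
[Why? For $x\in X$ let $p_x\in\bP$ be obtained by adding $(a,x)$ to $u^{p^*}$.
By $\otimes_1$, the set of $(x,y)\in X\times\bR$ with $y\Vdash\iota(p_x)$ is
analytic, and its sections are nonempty. By the Jankov--von Neumann theorem it
has a Baire measurable uniformization. This is continuous on some dense
$G_\delta$ set $Y_0\subseteq X$; let $\gamma$ code the restriction to $Y_0$.

As the $S_i$ are continuous and open, comeagre many $x$ satisfy
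$S_t(x)\in Y_0$ for every $t$. For such $x$, if $(a,x)\to(a,x')$ then
$x'\in Y_0$ and $p_x\perp p_{x'}$. Hence $g_\gamma(x)\perp g_\gamma(x')$.]

Now we argue as in \cite{Sh711}. Take a countable elementary submodel of
$(\mathcal H(\chi),\in)$ containing $p^*$ and a $\boldsymbol\Sigma^1_1$ code
for $\Phi$. Take an elementary extension $M$ of it with $\omega^M=\omega$ and
$\omega_1^M$ ill founded (see \cite{Ke71}). Let $a\in M$ be, in the sense of
$M$, a well order of $\omega$ whose order type lies in the ill founded part.
Then $a\in\LO\setminus\WO$, so $a$ does not occur in $p^*$. By $\otimes_3$ and
elementarity $M\models\Phi(a)$, and by $\otimes_2$ this goes up to $\mathbf V$.
(Alternatively, use $\otimes_2$, $\otimes_3$ and the fact that $\WO$ is not
analytic.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bQ,\dot r$ be as in \ref{forcing}. By \ref{ccc} and \ref{sub}, $\bQ$ is a
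Borel c.c.c.\ forcing and $\cB=\cB(\bP)$.

(b) Let $a,Y,g$ be given by \ref{overspill}, and let $\bQ'=\bQ_a$. This is a
Borel c.c.c.\ forcing, and $\cB$ embeds completely into its completion by
\ref{sub}(1). Toward contradiction let $h$ be a $\perp$-map from $\bR$ to
$\bQ_a$, and let $q_x=h(g(x))$ for $x\in Y$. So
\begin{enumerate}
\item[$\boxtimes$] if $x,x'\in Y$ and $(a,x)\to(a,x')$, then
$q_x\perp q_{x'}$.
\end{enumerate}
For $x\in Y$ choose $n_x$ so large that the pairs $(b\rest n_x,y\rest n_x)$,
for $(b,y)\in u^{q_x}$, are distinct and satisfy $b\rest n_x\ne a\rest n_x$.
This is possible as $a$ does not occur in $q_x$. The \emph{type} of $x$
consists of the stem of $q_x$, the number $n_x$ and this finite set of pairs.

There are countably many types. Apply \ref{partition} to the partition of $Y$
by types, with $N(i)=N_{\#(a\rest i)}$, and with the bound
$\max(n_x,|u^{q_x}|)$ for the piece containing $x$. We get $i$ and points
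$x_j$ ($j<N_m$), where $m=\#(a\rest i)$. These points have the same type, with
$n_{x_j}=n$ and $|u^{q_{x_j}}|=k$ say, and $i\ge\max(n,k)$. Moreover
$\lambda_i(x_j)=j$ and $S_i(x_{j+1})=x_j$. By \ref{graphs}(4),
\[
(a,x_j)\to_i(a,x_{j'})\quad\text{whenever $j'<j$ are adjacent in $L_m$.}
\]
Enumerate the sets $u_j=u^{q_{x_j}}$ according to the common set of pairs. As
$k\le i\le m$, the assumptions of \ref{finite} hold with $\nu=a\rest i$. So
$u_j\cup u_{j'}$ is independent for some adjacent $j'<j$. The conditions
$q_{x_j},q_{x_{j'}}$ have the same stem, so by \ref{ccc}(1) they are
compatible. This contradicts $\boxtimes$.

(a) Suppose $\cB\rest\bb\cong\cB(\bR)$ with $\bR$ Souslin. Then $\bR$ is
c.c.c., so there is $\bQ'$ as in (b). Send each condition of $\bR$ to the
corresponding element of $\cB\rest\bb$, and then to a condition of $\bQ'$
contained in the image of this element. This is a $\perp$-map, a
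contradiction.
\end{proof}

\begin{conclusion}\label{concl}
1) In Theorem \ref{main} we may demand that $\cB(\bQ)$ itself is generated by
a real.

2) There is a c.c.c.\ partial order, whose underlying set and order relation
are Borel, which is not equivalent to any Souslin forcing.
\end{conclusion}

\begin{proof}
1) Define $\bQ_1$ like $\bQ$, but add to the stem a third sequence $e_1$ from
${}^{\omega>}2$. To ``obeys'' add the demand that for every new $\ell$, stop or
not, and every $v\in u$, the value $e_1(\ell)$ is not an initial segment of
$\hat v$. The proof of \ref{ccc} shows that $\bQ_1$ is a Borel c.c.c.\ forcing.

Repeat the proof of \ref{sub}(2), using $e_1$ and any new $\ell$ instead of
$e$ and a stop. It shows that every condition of $\bQ_1$ is the truth value of
``the union of the stems obeys it''. So $\cB(\bQ_1)$ is generated by a real.

Forgetting $e_1$ is a projection of $\bQ_1$ onto $\bQ$, since $e_1$ can always
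be prolonged so as to obey a given condition. So $\cB(\bQ)$ is a complete
subalgebra of $\cB(\bQ_1)$, and $\dot r$ generates the same algebra $\cB$ in
both.

2) Let $\bQ_2$ consist of the tuples $(d,e,f,u,w)$ such that:
\begin{enumerate}
\item[(a)] $d,e,f$ are as before and $u\subseteq W$ is finite;
\item[(b)] $w$ is a finite set of pairs $(a,\bar h)$, where $a\in\LO$ and
$\bar h$ is an infinite $<_a$-decreasing sequence;
\item[(c)] if $(a,x)\to(a,x')$ is an arrow inside $u$, then $a$ is listed in
$w$.
\end{enumerate}
Order them as before, demanding also that $w$ increases. The set and the order
are Borel.

Consider the quiet conditions in which $w$ lists every $a\notin\WO$ occurring
in $u$. They are dense, by the proof of $(*)_3$ in \ref{sub}. On them
$p\mapsto p^-$ is an order preserving map onto $\bP$, since no well order can
be listed in $w$. If $q\in\bP$ is above both $p_0^-$ and $p_1^-$, then
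\[
(d^q,\ e^q,\ f^q,\ u^q\cup u^{p_0}\cup u^{p_1},\ w^{p_0}\cup w^{p_1})
\]
is a condition above both $p_0$ and $p_1$. So the map also preserves
incompatibility, and $\cB(\bQ_2)\cong\cB(\bP)=\cB$. Now use
Theorem \ref{main}(a).
\end{proof}

\begin{remark}
By \ref{partition} the forcing $\bQ$ is not $\sigma$-linked. We do not know
whether ZFC proves that there is a $\sigma$-centered example. The parallel
question for nep c.c.c.\ forcing, also raised in \cite{Sh630}, is not treated
here.
\end{remark}

\end{document}
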